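\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Prob}{\mathbf P}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\eps}{\varepsilon}
\newcommand{\m}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\del}{\partial}
\newcommand{\ee}{\mathbf e}

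\title[Sharp singularity probability for sign hypersurfaces]{The sharp singularity probability for random hypersurfaces with sign coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Ono and Swaminathan proved that a random form of degree $d$ in $n+1$ variables with
coefficients $\pm1$ is singular with probability $O_n(d^{-1/2})$. For $n\geq2$, we improve
this to the optimal bound $O_n(d^{-(n+3)})$ and find the leading constant. Outside an event
of stretched-exponentially small probability, the coordinates of every singular point are
zeros and roots of unity. We also prove the smoothness conjecture of Browning and Sawin
uniformly in the dimension. The probability is $O(d^{-5})$ for all $n\geq2$ with an absolute
constant, and it is exponentially small in $d$ when $n\geq d$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

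A form with coefficients $\pm1$ can be singular for a simple reason. The signs may cancel,
in the form and in its first derivatives, at a point such as $[1:1:1:0:\cdots:0]$. We show
that in large degree such cancellation at roots of unity governs the probability of a
singularity, and we determine how often it occurs.

For integers $n\geq1$ and $d\geq3$, let
\[
 f\coloneqq\sum_{|\alpha|=d}\eps_\alpha x_0^{\alpha_0}\cdots x_n^{\alpha_n},
\]
where the $\eps_\alpha\in\{-1,1\}$ are independent and uniform. Let $X_f\subset\PP^n_\C$ be
the scheme $f=0$, and put
\[
 \sigma(n,d)\coloneqq\Prob(X_f\text{ is singular}).
\]

\begin{conjecture}[Browning--Sawin {\cite[Conjecture~1.3]{BS}}]
For $n\geq2$, we have $\sigma(n,d)\to0$ as $d\to\infty$.
\end{conjecture}

\noindent
Ono and Swaminathan \cite[Theorem~1.1]{OS} proved this for each fixed $n$, with the bound
$\sigma(n,d)=O_n(d^{-1/2})$. Their estimate does not cover the range $n\geq d^{1/2}\log d$
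in which Browning and Sawin study rational points. Our main result gives the correct
exponent in each dimension, together with uniformity in $n$.

\begin{theorem}\label{thm:main}
\textup{(a)} For every integer $k\geq2$, there is a constant $C_k$ such that
\[
 \sigma(n,d)\leq C_k\,d^{-(k+3)}\qquad\text{for all }n\geq k\text{ and }d\geq3.
\]
\textup{(b)} Fix $n\geq2$. If $d\to\infty$ with $d\equiv3\pmod4$, or with $d\equiv2\pmod4$
when $n=2$, then
\[
 \sigma(n,d)\sim48\sqrt3\binom{n+1}{3}\left(\frac2{\sqrt\pi}\right)^{n+1}d^{-(n+3)}.
\]
For all other $d$, we have $\sigma(n,d)=O_n(d^{-3(n+3)/2})$.
\end{theorem}

The case $k=2$ of (a) and the case $n=2$ of (b) give the following statement.

\begin{corollary}[The uniform Browning--Sawin conjecture]\label{cor:BS}
We have $\sup_{n\geq2}\sigma(n,d)=O(d^{-5})$, and the exponent $5$ cannot be increased.
\end{corollary}

The \emph{width} $w(P)$ of a projective point $P$ is its number of nonzero coordinates. We
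call $P\in\PP^n(\C)$ a \emph{torsion point} if it can be scaled so that these coordinates
are roots of unity. Singularities at other points are very rare.

\begin{theorem}\label{thm:torsion}
Let $n\geq1$ and $\eta\coloneqq1/(20(n+1)^2)$. The probability that $X_f$ has a singular
point which is not a torsion point is $O_n(\exp(-d^{\eta}))$.
\end{theorem}

This also determines the order of $\sigma(n,d)$ in the remaining degrees. Define the
\emph{weight} of a torsion point to be $(w(P)-1)[\Q(P):\Q]$. Call $P$ \emph{admissible} in
degree $d$ if some form of degree $d$, all of whose coefficients are odd integers, is
singular at $P$. Let $\kappa(n,d)$ be the least weight of an admissible torsion point, or
$\infty$ if there is none.

\begin{theorem}\label{thm:order}
Fix integers $n,K\geq1$. If $\kappa(n,d)\geq K$, then $\sigma(n,d)\ll_{n,K}d^{-K(n+3)/2}$.
If $\kappa(n,d)=K$ and $d$ is large in terms of $n$ and $K$, then
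$\sigma(n,d)\asymp_{n,K}d^{-K(n+3)/2}$.
\end{theorem}

For plane curves, the exponent has a closed form.

\begin{corollary}\label{cor:plane}
Fix a prime $\ell$. For all sufficiently large $d$ such that $\ell$ is the least prime
factor of $\lfloor d/2\rfloor+1$, we have $\sigma(2,d)\asymp_\ell d^{-5(\ell-1)}$.
\end{corollary}

The uniformity in Theorem~\ref{thm:main} comes from our last result. It gives an
exponential bound in $d$ throughout the Fano range $n\geq d$.

\begin{theorem}\label{thm:many}
There are absolute constants $C,c>0$ such that, for all $n\geq1$ and $d\geq3$,
\[
 \sigma(n,d)\leq C\left(\frac{\nu}{2d}\right)^{c\nu},\qquad\nu\coloneqq\min(n,d).
\]
\end{theorem}

\begin{remark}
Our contribution concerns $n\geq2$. For $n=1$, Peled, Sen, and Zeitouni \cite{PSZ} proved
that $\sigma(1,d)\sim8\sqrt3/(\pi d^2)$ when $4\mid d+1$, and that $\sigma(1,d)=o(d^{-2})$
otherwise. Feldheim and Sen \cite{FS} treat other coefficient laws. Roots of unity likewise
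govern the reducibility of random polynomials in one variable, by work of Breuillard and
Varj\'u \cite{BV} under a Riemann hypothesis and of Kogler \cite{Kog} unconditionally for
coefficients $0,1$. In several variables, Kozma and Zeitouni \cite{KZ} showed that $n+1$
\emph{independent} sign polynomials have a common zero with probability $O_n(d^{-1})$.
\end{remark}

\begin{remark}
We do not claim that $\eta$ is optimal. Also, Theorem~\ref{thm:main} suggests the bound
$\sigma(n,d)\leq(C/d)^{n+3}$ for all $n\geq2$ with an absolute constant $C$. We do not prove
this, and our estimates give no decay as $n\to\infty$ with $d$ fixed.
\end{remark}

\subsection*{Strategy of proof}
The argument of \cite{OS} reduces $f$ modulo one prime $p$. The reduction is singular with
probability about $1/p$, and that method requires $p\ll\sqrt d$. We get past this limit in
two ways.

For fixed $n$, we use a small prime only to bound the \emph{number} of complex singular
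points. This requires control of the multiplicities of the singular points modulo $p$. It
follows that each complex singular point has small degree over $\Q$. We then reduce modulo
a prime of size $\exp(d^{1/20})$. At the reduction of a point that is not torsion, the value
and derivatives of $f$ are still equidistributed. Here we use an argument of Konyagin
\cite{Kon}, which was applied to random polynomials in \cite{BV} and extended to derivatives
by He, Pham, and Xu \cite{HPX}. A local limit theorem handles the torsion points.

For large $n$, there are enough monomials to reduce modulo many small primes at once, as is
done for irreducibility in \cite{BKK}. The obstacle is that Poonen's sieve \cite{Poo}, in the
form given in \cite{OS}, loses a factor $d^n$. We absorb this loss by sorting closed points
according to their linear span and applying Kneser's theorem for field extensions
\cite{HLX}.

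Section~\ref{sec:concentration} contains the concentration estimates, and
Section~\ref{sec:high} contains the sieve. Section~\ref{sec:many} treats large $n$.
Sections~\ref{sec:number}, \ref{sec:nontorsion}, and~\ref{sec:torsion} treat fixed $n$, and
the main results are assembled in Section~\ref{sec:proofs}.

\section{Reduction and concentration of sign sums}\label{sec:concentration}

We fix notation for reduction modulo a prime, and then show that $f$ is well distributed on
small finite schemes.

\subsection{Reduction modulo a prime}
Let $p$ be an odd prime, and let $\bar f$ be the reduction of $f$. The \emph{singular
scheme} is cut out by the form and its partial derivatives. The \emph{degree} of a finite
scheme is the dimension of its coordinate ring. We use four standard facts.

\begin{itemize}
\item[(F1)] If the singular scheme of $\bar f$ is finite of degree $\ell\geq0$, then $X_f$
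has at most $\ell$ singular points. Indeed, the Hilbert function of the quotient by an
integral homogeneous ideal can only increase under reduction; see the proof of
\cite[Lemma~2.1]{OS}.
\item[(F2)] For a closed point $P$, let $P^{(1)}$ be the scheme defined by $\m_P^2$. It has
degree $(n+1)\deg P$, and $\bar f$ is singular at $P$ exactly when it vanishes on $P^{(1)}$
\cite[Lemma~4.1]{OS}.
\item[(F3)] Call a finite scheme $Z\subset\PP^n$ \emph{$v$-separated} if the forms of degree
$v$ surject onto $H^0(Z,\mathcal O(v))$. This holds whenever $v\geq\deg Z-1$
\cite[Lemma~2.1]{Poo}.
\item[(F4)] There are at most $2p^{ne}$ closed points of degree $e$ in $\PP^n_{\F_p}$. Hence
$\sum_Pp^{-(n+1)\deg P}\leq3/p$.
\end{itemize}

Since the coefficients of the $x_i^d$ are odd units, every point of $X_f$ or $X_{\bar f}$
has width at least $2$.

\subsection{Concentration estimates}
Write $\|t\|$ for the distance from a real number $t$ to $\Z$, so that
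\begin{equation}\label{eq:cos}
 |\cos\pi t|\leq\exp(-\|t\|^2).
\end{equation}
The first lemma is the Fourier--H\"older bound of \cite{HPX} and
\cite[Lemmas~3.2 and~3.3]{OS}, with bases replaced by independent sets.

\begin{lemma}\label{lem:holder}
Suppose that a finite list of vectors $v_j$ in a finite-dimensional $\F_p$-vector space
contains $K$ disjoint groups, each consisting of $h$ linearly independent vectors. Then each
value of $\sum_j\eps_jv_j$ has probability at most $(p^{-1}+K^{-1/2})^h$. Over $\Q$, the
same holds with the bound $K^{-h/2}$.
\end{lemma}
\begin{proof}
By Fourier inversion, the probability is at most the mean of
$\prod_j|\cos(2\pi\xi(v_j)/p)|$ over all linear functionals $\xi$. Keep only the $K$ groups
and apply H\"older's inequality. The values of $\xi$ on one group are independent and
uniform, so we obtain the bound $\Theta^h$, where
$\Theta\coloneqq p^{-1}\sum_{a\in\F_p}|\cos(2\pi a/p)|^K$. By \cite[Lemma~3.3]{OS}, we have
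$\Theta\leq p^{-1}+K^{-1/2}$. Over $\Q$, clear denominators, reduce modulo $p$, and let
$p\to\infty$.
\end{proof}

The next estimate allows several primes, and it improves as the points become wider.

\begin{lemma}\label{lem:equi}
Let $Q$ be a product of distinct odd primes, and let $v\leq d$. For each $p\mid Q$, let
$Z_p\subset\PP^n_{\F_p}$ be a $v$-separated finite scheme of degree at most $\ell$, all of
whose points have width greater than the integer $a$. Put
$J\coloneqq\lfloor(d-v)/(v+1)\rfloor$. If
\[
 \binom{a+J}{J}\geq\ell Q^2\log Q,
\]
then each value of $(f|_{Z_p})_{p\mid Q}$ has probability at most
$2\prod_{p\mid Q}p^{-\deg Z_p}$.
\end{lemma}
\begin{proof}
Put $G\coloneqq\prod_pH^0(Z_p,\mathcal O(d))$. A nontrivial character $\chi$ of $G$ restricts
to $\exp(2\pi i\xi/p)$ on some factor, where the functional $\xi$ is nonzero on the summand
belonging to some point $P\in Z_p$. Choose $a+1$ variables that do not vanish at $P$, and let
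$x_i$ be one of them. For each of the $\binom{a+J}{J}$ monomials $x^\gamma$ of degree $J$ in
these variables, set
\[
 m_\gamma\coloneqq x_i^{d-v-(v+1)J}x^{(v+1)\gamma}.
\]
Multiplication by $m_\gamma$ is bijective on the summand at $P$. As $Z_p$ is $v$-separated,
there is a monomial $x^\beta$ of degree $v$ with $\xi(m_\gamma x^\beta)\neq0$. The entries of
$\beta$ are at most $v$, so the product $m_\gamma x^\beta$ determines $\gamma$.

The factors of $G$ have coprime orders. Thus $\chi$ takes a nontrivial $Q$th root of unity as
its value on at least $\binom{a+J}{J}$ monomials. Since $Q$ is odd, \eqref{eq:cos} bounds the
Fourier coefficient at $\chi$ by $\exp(-\binom{a+J}{J}Q^{-2})\leq Q^{-\ell}\leq|G|^{-1}$.
Fourier inversion gives the bound $2/|G|$.
\end{proof}

\section{Closed points of large degree or small width}\label{sec:high}

In this section we exclude the closed points to which Lemma~\ref{lem:equi} does not apply.
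The dependence on $n$ is explicit throughout.

\subsection{Growth of Hilbert functions}
For a closed point $P$ of $\A^n_{\F_p}$, let $V_j$ be the image in its residue field
$\F_p(P)$ of the polynomials of degree at most $j$. Put $h_P(j)\coloneqq\dim V_j$.

We use the following theorem of Hou, Leung, and Xiang \cite{HLX} (see also \cite{BSZ}). Let
$A,B$ be nonzero subspaces of a finite separable field extension, let $AB$ be the span of
their products, and let $H$ be the subfield of elements $x$ with $xAB\subset AB$. Then
\begin{equation}\label{eq:kneser}
 \dim AB\geq\dim A+\dim B-\dim H.
\end{equation}
The consequence below is a growth bound of the type studied in \cite{EL}.

\begin{lemma}\label{lem:growth}
For $j\geq1$, we have $h_P(j)\geq\min(\deg P,\,jh_P(1)/2)$.
\end{lemma}
\begin{proof}
Suppose that $V_{j+1}\neq\F_p(P)$, and let $H$ be its stabilizer. Then $H$ is a proper
subfield, so it does not contain the generating set $V_1$. Therefore
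$\dim V_1H\geq2\dim H$. Applying \eqref{eq:kneser} to $V_jH$ and $V_1H$ gives
\[
 h_P(j+1)\geq h_P(j)+\dim V_1H-\dim H\geq h_P(j)+h_P(1)/2.
\]
The lemma follows by induction.
\end{proof}

\subsection{Independent equations}
We next bound the probability that an overdetermined random system has a solution in a
prescribed set.

\begin{lemma}\label{lem:system}
Let $V$ be an irreducible affine variety of dimension at most $r$ over an algebraically
closed field, and let $\Omega\subset V$ be any subset. Let $E_1,\ldots,E_m$, with $m\geq r$,
be independent random polynomials of degree at most $d$, each taking finitely many values.
Suppose that $\Prob(E_i(y)=0)\leq\theta$ for all $i$ and all $y\in\Omega$. Then the $E_i$
have a common zero in $\Omega$ with probability at most
\[
 \deg V\cdot\binom mr d^r\theta^{m-r}.
\]
\end{lemma}
\begin{proof}
We induct on $m$. The claim is trivial if $m=r$ or if $\Omega$ is empty. Otherwise, $E_1$
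vanishes identically on $V$ with probability at most $\theta$, and in this case we apply the
claim for $(m-1,r)$. If $E_1$ does not vanish identically, B\'ezout's inequality shows that
the components of $V\cap\{E_1=0\}$ have dimension at most $r-1$ and total degree at most
$d\deg V$. There are no such components when $r=0$. We apply the claim for $(m-1,r-1)$ to each
of them. The two contributions add up to the stated bound, because
$\binom{m-1}{r}+\binom{m-1}{r-1}=\binom mr$.
\end{proof}

\subsection{The sieve}
The decomposition in the next proof is the version of Poonen's Frobenius argument found in
\cite[Section~5.1]{OS}.

\begin{proposition}\label{prop:sieve}
Let $p\leq d$ be an odd prime, and let $u,a\geq1$ be integers. Put
\[
 s\coloneqq\left\lfloor\frac{d-1}p\right\rfloor,\qquad
 K\coloneqq a\left\lfloor\frac{s-u}{u+1}\right\rfloor,\qquad
 \theta\coloneqq\frac1p+\frac1{\sqrt K},
\]
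where we assume that $K\geq1$. Outside an event of probability at most
$(16d^2\theta^{u/2})^{n+1}$, every singular closed point of $X_{\bar f}$ of width greater
than $a$ is $u$-separated and has degree at most $u(n+1)$.
\end{proposition}
\begin{proof}
We may assume that $16d^2\theta^{u/2}<1$. On the chart $x_0=1$, put
$g(y)\coloneqq\bar f(1,y)$. Separating the exponents that are congruent modulo $p$ to $0$ or
to a unit vector $\ee_i$, we write
\[
 g=U+G_0^p+\sum_{i=1}^ny_iG_i^p.
\]
The polynomials $U,G_0,\ldots,G_n$ involve disjoint sets of signs, and each $G_i$ has an
independent sign on every monomial of degree at most $s$. A singular point is a common zero of
\[
 E_i\coloneqq\del_ig=\del_iU+G_i^p\quad(1\leq i\leq n),\qquad
 E_0\coloneqq g-\sum_iy_i\del_ig=U-\sum_iy_i\del_iU+G_0^p.
\]
We condition on $U$, after which $E_0,\ldots,E_n$ are independent.

Let $P$ be a closed point of width greater than $a$, so that at least $a$ of the $y_j$ are
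nonzero at $P$. Choose a set $B$ of monomials of degree at most $u$ that gives a basis of
$V_u$. For these $a$ variables and for $1\leq t\leq K/a$, the sets $y_j^{t(u+1)}B$ are
disjoint, have degree at most $s$, and give independent subsets of $\F_p(P)$. The equation
$E_i(P)=0$ prescribes $G_i(P)$, so Lemma~\ref{lem:holder} yields
\[
 \Prob(E_i(P)=0\mid U)\leq\theta^{h_P(u)}.
\]

Write $h_P(1)=r+1$. If $\deg P\leq u(r+1)/2$, then Lemma~\ref{lem:growth} gives
$h_P(u)=\deg P$, and $P$ satisfies the conclusion. Otherwise, it gives
$h_P(u)\geq u(r+1)/2$. The point $P$ lies on an $r$-dimensional affine subspace defined over
$\F_p$. Each such subspace is a graph over $r$ of the coordinates, so there are at most
$\binom nrp^{(r+1)(n-r)}$ of them. Apply Lemma~\ref{lem:system} on each subspace, taking for
$\Omega$ the geometric points of this second kind with the given value of $r$. The total is
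at most
\[
 \binom nr\binom{n+1}rp^{(r+1)(n-r)}d^r\,\theta^{uT/2}\leq(4d^2\theta^{u/2})^T,
 \qquad T\coloneqq(r+1)(n+1-r)\geq n+1.
\]
Finally, sum over the $(n+1)^2\leq4^{n+1}$ choices of $r$ and of the chart.
\end{proof}

At a point of small width, the derivatives in the vanishing coordinates already supply enough
independent equations.

\begin{proposition}\label{prop:width}
Let $p\geq\sqrt d$ be an odd prime. The probability that $X_{\bar f}$ has a singular point of
width at most $(n+1)/8$ is at most $(8d^{-1/4})^{n+1}$.
\end{proposition}
\begin{proof}
Fix the set of nonzero coordinates, of size $w$ with $2\leq w\leq(n+1)/8$. On the
corresponding coordinate subspace, the derivatives in the other $n+1-w$ variables are
independent random sign forms of degree $d-1$. Each has at least $d$ monomials. By
Lemma~\ref{lem:holder} with $h=1$, each vanishes at a given point of width $w$ in this
subspace with probability at most $2d^{-1/2}$. Lemma~\ref{lem:system}, with $V=\A^{w-1}$,
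gives the bound
\[
 \binom{n+1-w}{w-1}d^{w-1}(2d^{-1/2})^{n+2-2w}\leq4^{n+1}d^{-(n+1)/4}.
\]
There are at most $2^{n+1}$ choices for the set of coordinates.
\end{proof}

\section{Reduction modulo many primes}\label{sec:many}

A complex singularity is visible modulo every prime. When $n$ is large, we show that the
reductions at many primes behave almost independently. We first pass from a point to its
first-order neighborhood.

\begin{lemma}\label{lem:double}
If a closed point $P$ is $u$-separated, then $P^{(1)}$ is $(2u+1)$-separated.
\end{lemma}
\begin{proof}
Work on a standard chart containing $P$. Let $\mathfrak a$ be the ideal generated by the
elements of $\m_P$ of degree at most $u+1$. Every polynomial of degree $u+1$ is congruent
modulo $\mathfrak a$ to one of degree at most $u$. By induction on the degree, so is every
polynomial. Applying this to elements of $\m_P$ shows that $\mathfrak a=\m_P$. Polynomials of
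degree at most $u$ represent all scalars in $\F_p(P)$, so $\m_P/\m_P^2$ is spanned over
$\F_p$ by polynomials of degree at most $2u+1$. The claim follows.
\end{proof}

Put $\nu\coloneqq\min(n,d)$ and $\lambda\coloneqq\nu\log(2d/\nu)$. Distinguishing
$\nu\leq\sqrt d$ from $\nu>\sqrt d$ for the lower bound, we find that
\begin{equation}\label{eq:lambda}
 \min\bigl(\tfrac12n\log d,\ \sqrt d\log2\bigr)\leq\lambda\leq\min\bigl(d,\ n\log2d\bigr).
\end{equation}

\begin{proposition}\label{prop:many}
There are absolute constants $n_0,d_0,c>0$ such that $\sigma(n,d)\leq3\exp(-c\lambda)$
whenever $n\geq n_0$ and $d\geq d_0$.
\end{proposition}
\begin{proof}
All constants in this proof are absolute, and $n,d$ are sufficiently large. In particular,
$\lambda/\log d$ is large by \eqref{eq:lambda}. Put $u\coloneqq42$ and
$a\coloneqq\lfloor(n+1)/8\rfloor$.

Let $0<\delta\leq1/2400$. Multiply together the primes $p\geq\sqrt d$ in increasing order,
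stopping just before the product exceeds $\exp(\delta\lambda)$, and call the result $Q$. By
Chebyshev's estimates, the primes dividing $Q$ and the first omitted prime are
$O(\sqrt d+\delta\lambda)$. Since $\lambda\leq d$, we can fix $\delta$ so that they are all
at most $d/1000$. Then
\[
 \delta\lambda/2\leq\delta\lambda-\log d\leq\log Q\leq\delta\lambda.
\]

For $p\mid Q$, the parameter $K$ of Proposition~\ref{prop:sieve} satisfies
\[
 K\gg\frac{nd}p\gg\frac{nd}{\sqrt d+n\log d}\gg\sqrt d.
\]
Thus $\theta\leq d^{-1/7}$. Propositions~\ref{prop:sieve} and~\ref{prop:width} show that,
outside an event of probability at most
\[
 d\left((16/d)^{n+1}+(8d^{-1/4})^{n+1}\right)\leq(2d)^{-n/10}\leq\exp(-\lambda/10),
\]
the following holds for every $p\mid Q$. Each singular closed point of $X_{\bar f}$ has width
greater than $a$, is $u$-separated, and has degree at most $u(n+1)$.

Fix a closed point $P_p$ with these three properties for every $p\mid Q$. We apply
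Lemma~\ref{lem:equi} to the schemes $P_p^{(1)}$, with $v\coloneqq2u+1$ and
$\ell\coloneqq u(n+1)^2$, as Lemma~\ref{lem:double} permits. Here $J\geq d/100$. With
$m\coloneqq\lfloor\nu/100\rfloor$, we have
\[
 \binom{a+J}J\geq\left(1+\frac Jm\right)^m\geq\left(1+\frac d\nu\right)^m
 \geq\exp(\lambda/400),
 \qquad
 \binom{a+J}J\geq\binom{a+5}5\geq\ell^2.
\]
The geometric mean of these bounds is $\ell\exp(\lambda/800)\geq\ell Q^3$, so the hypothesis
of Lemma~\ref{lem:equi} holds. Hence $f$ is singular at all of the $P_p$ with probability at
most $2\prod_pp^{-(n+1)\deg P_p}$.

By (F1), a singular $X_f$ has a singular closed point modulo every prime. Summing over the
choices of the $P_p$ by (F4), we obtain
\[
 \sigma(n,d)\leq\exp(-\lambda/10)+2\prod_{p\mid Q}\frac3p
 \leq\exp(-\lambda/10)+2Q^{-1/2}\leq3\exp(-\delta\lambda/4).\qedhere
\]
\end{proof}

\section{The number of singular points}\label{sec:number}

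In this section and the next two, $n$ is fixed, $d$ is sufficiently large, and implied
constants may depend on $n$. We show that $X_f$ is very unlikely to have many singular
points. Distinct points may have the same reduction, so we must bound the degree of the
singular scheme modulo $p$, including multiplicities.

\subsection{Large Milnor numbers}
Classically, germs with nonisolated critical points have infinite codimension. The following
lemma is a quantitative version over a finite field.

\begin{lemma}\label{lem:milnor}
Let $q$ be a power of a prime $p>D\geq1$. Put $M\coloneqq D^n$ and
$\nn\coloneqq(z_1,\ldots,z_n)$. For $\phi\in\F_q[z]/\nn^{M+2}$, define
\[
 \mu(\phi)\coloneqq\dim\F_q[z]/\bigl((\del_1\phi,\ldots,\del_n\phi)+\nn^{M+1}\bigr).
\]
The proportion of $\phi$ with $\mu(\phi)>M$ is at most $((M+1)^n/q)^D$. If $\mu(\phi)\leq M$,
then the partial derivatives of any lift of $\phi$ generate an ideal of colength at most $M$
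in $\F_q[[z]]$.
\end{lemma}
\begin{proof}
The monomial multiples of the $\del_i\phi$ form the columns of a matrix with
$N\coloneqq\binom{M+n}n\leq(M+1)^n$ rows, whose entries are linear in $\phi$. The condition
$\mu(\phi)>M$ says that its minors $\Delta_j(\phi)$ of order $N-M\geq1$ vanish. These minors
are homogeneous of degree at most $N$.

Consider the $D$-dimensional linear space
\[
 E\coloneqq\{\psi(z_1)+\cdots+\psi(z_n):\deg\psi\leq D,\ \psi(0)=0\}.
\]
If $\psi\neq0$ has coefficients in $\overline\F_q$, then $\psi'$ vanishes at $0$ to order at
most $D-1$, because $p>D$. The corresponding element of $E$ has $\mu\leq(D-1)^n\leq M$. Thus
the $\Delta_j$ have no common zero in $E$ other than $0$, even over $\overline\F_q$.

Now fix $\phi$. The equations $\Delta_j(t\phi+\omega)=0$, with $\omega\in E$, define a
subset of $\PP^D$ that misses the hyperplane $t=0$. This subset is therefore finite, and it
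has at most $N^D$ points by B\'ezout's inequality. So each coset of $E$ contains at most
$N^D$ elements with $\mu>M$, out of $q^D$.

For the last assertion, let $I$ be the ideal in question. The chain of ideals $I+\nn^j$, for
$0\leq j\leq M+1$, has $M+1$ steps and ends in colength at most $M$. Hence
$\nn^j\subset I+\nn^{j+1}$ for some $j\leq M$. Nakayama's lemma gives $\nn^j\subset I$, so
$I$ has colength $\mu(\phi)$.
\end{proof}

\subsection{The global bound}
Recall that $\eta=1/(20(n+1)^2)$, and put $L\coloneqq d^{1/20}$.

\begin{proposition}\label{prop:number}
Outside an event of probability $O(\exp(-d^\eta))$, the hypersurface $X_f$ has at most $L$
singular points. In that case, each of them is algebraic of degree at most $L$ over $\Q$.
\end{proposition}
\begin{proof}
Put $D\coloneqq\lfloor d^\eta\rfloor$ and $M\coloneqq D^n$, and choose a prime $p$ between
$d^{1/4}$ and $2d^{1/4}$. Let $Z\subset\PP^n_{\F_p}$ be a finite scheme of degree at most
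$d^{1/10}$ whose points have width at least $2$. By (F3) and Lemma~\ref{lem:equi}, with
$Q=p$, $a=1$, and $v=\ell=\lfloor d^{1/10}\rfloor$,
\begin{equation}\label{eq:small}
 \text{each value of $\bar f|_Z$ has probability at most $2p^{-\deg Z}$.}
\end{equation}
We remove three events, each of probability at most $\exp(-D)$.

First, apply Proposition~\ref{prop:sieve} with $a=1$ and $u=D$. Here $K\geq\sqrt d$ and
$\theta\leq2d^{-1/4}$. We may therefore assume that all singular closed points have degree at
most $(n+1)D$.

Second, suppose that there are at least $D$ geometric singular points modulo $p$. Then some
set of singular closed points has total degree $m$ with $D\leq m\leq(n+2)D$. The number of
sets of closed points of total degree $m$ is at most the coefficient of $T^m$ in the zeta
function $\prod_{i=0}^n(1-p^iT)^{-1}$, which is at most $(m+1)^np^{nm}$. Apply
\eqref{eq:small} to the union of their first-order neighborhoods. The event has probability
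at most
\[
 \sum_{m\geq D}2(m+1)^np^{-m}\leq\exp(-D).
\]

Third, let $P$ be a closed point of degree $e<D$ and width at least $2$, and put
$q\coloneqq p^e$. On a chart containing $P$, Taylor expansion at a geometric point above $P$
gives an isomorphism $\F_p[y]/\m_P^{M+2}\simeq\F_q[z]/\nn^{M+2}$. This ring has dimension at
most $D(M+2)^n\leq d^{1/10}$ over $\F_p$, and we have $(M+1)^n\leq\sqrt p$. By
\eqref{eq:small} and Lemma~\ref{lem:milnor}, the expansion of $\bar f$ has $\mu>M$ with
probability at most $2q^{-D/2}$. Summing over $P$ by (F4) gives at most
\[
 \sum_{e\geq1}4p^{e(n-D/2)}\leq\exp(-D).
\]

Outside these events, the singular scheme of $\bar f$ has fewer than $D$ geometric points,
each of multiplicity at most $M$. Its degree is at most $D^{n+1}\leq L$, and (F1) gives the
first assertion. The second follows because the singular locus is defined over $\Q$.
\end{proof}

\section{Singular points that are not torsion}\label{sec:nontorsion}

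We now reduce modulo primes $p\in[Y,2Y]$, where $Y\coloneqq\exp(L)$. For most such primes, a
singular point that is not torsion reduces to a point of large multiplicative order. We show
that $f$ is equidistributed to first order at every such point.

\subsection{Recurrences modulo a large prime}
Write $\mathcal M$ for Mahler measure. We use Dobrowolski's theorem \cite{Dob} in the
following form. If $\tau$ is a nonzero algebraic integer of degree at most $\ell$, where
$\ell\geq3$, and $\tau$ is not a root of unity, then $\log\mathcal M(\tau)\gg(\log\ell)^{-3}$
with an absolute constant. The next lemma is a variant of Konyagin's argument
\cite{Kon,BV,HPX}, and we prove the form that we need.

\begin{lemma}\label{lem:konyagin}
Let $\ell$ be a sufficiently large integer, and let $q$ be a power of $p$ with
$q^2\leq2^\ell$. Let $\beta\in\F_q^\times$ have order greater than $2\ell^2$, and let
$b_0,b_1\in\F_q$. Suppose that the sequence
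\[
 s_j\coloneqq\Tr_{\F_q/\F_p}\bigl((b_0+b_1j)\beta^j\bigr)\qquad(j\geq0)
\]
is not identically zero. Then any $\ell^3$ consecutive indices include one with
$\|s_j/p\|\geq1/(\ell+1)$.
\end{lemma}
\begin{proof}
The sequence is periodic, and its shifts have the same form. So if the claim fails, we may
assume that $s_j$ lifts to an integer $t_j$ with $|t_j|<p/(\ell+1)$ for $0\leq j<\ell^3$. We
let polynomials in $T$ act on sequences, with $T$ acting as the shift.

There are $2^{\ell+1}>q^2$ polynomials of degree at most $\ell$ with coefficients in
$\{0,1\}$. Two of them have the same value and derivative at $\beta$. After dividing their
difference by a signed power of $T$, we obtain a monic polynomial $R$ of degree at most
$\ell$, with coefficients in $\{0,\pm1\}$, such that $R(0)\neq0$ and
$R(\beta)=R'(\beta)=0$. It annihilates $s$. The terms of $Rt$, where defined, are multiples
of $p$ of absolute value less than $p$, so they vanish. The recurrence $R$ therefore extends
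$t$ to an infinite integer sequence that reduces to $s$.

Let $R_0$ be the monic annihilator of $t$ of least degree. It is the same over $\Q$ and over
$\C$. It divides $R$, so it lies in $\Z[T]$. The nonzero sequence $s$ is annihilated both by
$R_0$ and by the square of the minimal polynomial of $\beta$. Hence $R_0(\beta)=0$. A
cyclotomic factor of $R_0$ has index $m\leq2\varphi(m)^2\leq2\ell^2$, so it does not vanish
at $\beta$. Thus $R_0$ has a root $\tau\neq0$ that is not a root of unity.

Put $\omega\coloneqq(R_0(T)/(T-\tau))\,t$. This is a nonzero sequence in $\Z[\tau]$, and
$\omega_j=\tau^j\omega_0$. Under each embedding $\iota$ of $\Q(\tau)$ in $\C$, the absolute
values of the coefficients of $R_0(T)/(T-\tau)$ sum to at most
$2^\ell\mathcal M(R)\leq2^\ell(\ell+1)$. Consequently
$|\iota\omega_j|\leq2^\ell p\leq4^\ell$ for $j\leq\ell^3-\ell$. Since $\omega_0$ has norm at
least $1$ in absolute value,
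\[
 \mathcal M(\tau)^j\leq\prod_\iota\max(|\iota\omega_0|,|\iota\omega_j|)\leq4^{\ell^2}.
\]
Taking $j=\ell^3-\ell$ gives $\log\mathcal M(\tau)\ll1/\ell$, contrary to Dobrowolski's
theorem.
\end{proof}

\begin{proposition}\label{prop:large}
Let $p\in[Y,2Y]$ be prime, and let $P$ be a closed point of $\PP^n_{\F_p}$ of degree
$e\leq L$. Suppose that the ratio of two nonzero coordinates of $P$ has multiplicative order
greater than $d$. Then $\bar f$ is singular at $P$ with probability at most $2p^{-(n+1)e}$.
\end{proposition}
\begin{proof}
We may work on the chart $x_0=1$ and assume that the ratio is $\beta\coloneqq y_1(P)$. Put
$q\coloneqq p^e$ and $\ell\coloneqq\lfloor d^{1/7}\rfloor$. Then $\log q\ll d^{1/10}$, so
$q^2\leq2^\ell$, and $\beta$ has order greater than $2\ell^2$.

Taking the value and first derivatives at $P$ identifies $\F_p[y]/\m_P^2$ with
$\F_q^{n+1}$. Let $\xi$ be a nonzero $\F_p$-linear functional on this space. By (F3), there
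is a monomial $y^\gamma$ of degree at most $d/2$ with $\xi(y^\gamma)\neq0$. The product rule
shows that $s_j\coloneqq2\xi(y_1^jy^\gamma)$ has the form required in
Lemma~\ref{lem:konyagin}. Hence $\|s_j/p\|\geq1/(\ell+1)$ for at least
$\lfloor d/(2\ell^3)\rfloor$ indices $j\leq d/2$. By \eqref{eq:cos}, the Fourier coefficient
at $\xi$ is at most
\[
 \exp\bigl(-d/(4\ell^5)\bigr)\leq\exp(-d^{2/7}/4)\leq q^{-(n+1)}.
\]
Fourier inversion and (F2) complete the proof.
\end{proof}

\subsection{Choosing the prime}
A crude height bound shows that very few primes are unsuitable.

\begin{lemma}\label{lem:good}
Suppose that $X_f$ has finitely many singular points. Let $\beta$ be a ratio of two nonzero
coordinates of one of them, and suppose that $\beta$ is not a root of unity. For all but
$d^{O(1)}$ primes $p$, the number $\beta$ is a unit at every prime above $p$, and its residue
has order greater than $d$.
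\end{lemma}
\begin{proof}
Let $I\subset\Q[x_0,\ldots,x_n]$ be generated by $f$ and its derivatives. The forms of degree
$d$ in $I$ define a finite set, so they include a regular sequence of length $n$. Every
graded piece of $\Q[x]/I$ therefore has dimension at most $d^n$.

Write $\beta=x_i/x_k$, and put $t\coloneqq d^n$. The $t+1$ monomials $x_i^jx_k^{t-j}$ are
linearly dependent modulo $I_t$. The space $I_t$ is spanned by integer vectors of length
$d^{O(1)}$ whose entries are at most $d$ in absolute value. By Cramer's rule, there is a
nontrivial relation with integer coefficients of size at most $\exp(d^{O(1)})$. Thus $\beta$
has degree at most $d^n$ and logarithmic height $h(\beta)\leq d^{O(1)}$. The same bounds hold
for the nonzero numbers $\beta^m-1$ with $1\leq m\leq d$. Finally, a nonzero algebraic number
$\gamma$ fails to be a unit above at most $2[\Q(\gamma):\Q]h(\gamma)/\log2$ rational primes.
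\end{proof}

\begin{proposition}\label{prop:nontorsion}
The probability that $X_f$ has at most $L$ singular points, and that one of them is not a
torsion point, is at most $12\exp(-L)$.
\end{proposition}
\begin{proof}
Let $\mathcal E$ be this event. For a prime $p\in[Y,2Y]$, let $\mathcal E_p$ be the event
that $\bar f$ is singular at some closed point satisfying the hypotheses of
Proposition~\ref{prop:large}. By that proposition and (F4), we have
$\Prob(\mathcal E_p)\leq6/Y$.

If $\mathcal E$ holds, then the singular point in question has degree at most $L$ over $\Q$,
so its reductions have degree at most $L$. The number of primes in $[Y,2Y]$ exceeds every
fixed power of $d$. By Lemma~\ref{lem:good}, the event $\mathcal E_p$ holds for at least half
of these primes. Averaging over $p$ gives $\Prob(\mathcal E)\leq12/Y$.
\end{proof}

\section{Singularity at a torsion point}\label{sec:torsion}

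It remains to treat torsion points. We first reduce to a finite set of them, and then compute
the probability at each one.

\begin{lemma}\label{lem:tail}
Fix $e_0\geq1$. The probability that $X_f$ contains a torsion point whose degree lies in
$[e_0,L]$ is $O_{e_0}(d^{-e_0/4})$.
\end{lemma}
\begin{proof}
Let $P$ be a torsion point of degree $e\leq L$ and width at least $2$. Choose a chart on
which $y_1(P)\neq0$. By (F3), some set $B$ of monomials of degree less than $e$ gives a basis
of $\Q(P)$. The disjoint bases $y_1^{je}B$, for $0\leq j<\lfloor d/e\rfloor$, show by
Lemma~\ref{lem:holder} that $\Prob(f(P)=0)\leq d^{-e/4}$. The nonzero affine coordinates of
$P$ generate a group of order $m$ with $\varphi(m)=e$, so $m\leq2e^2$. There are therefore
$O(e^{2n+2})$ torsion points of degree $e$. Sum over $e\geq e_0$.
\end{proof}

\subsection{A local limit theorem}
Fix integers $k,m\geq1$. Let $v$ be a map from $\Z_{\geq0}^k$ to a finite-dimensional
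$\Q$-vector space that is affine on each residue class modulo $m$, say
\[
 v(\rho+m\gamma)=A_\rho+\sum_{i=1}^k\gamma_iB_{\rho,i}
 \qquad(\rho\in\{0,\ldots,m-1\}^k,\ \gamma\in\Z_{\geq0}^k).
\]
Let $\Lambda$ be the lattice generated by the $A_\rho$ and $B_{\rho,i}$, and suppose that its
rank $r$ is positive. Let $r'$ be the dimension of the span of the $B_{\rho,i}$. On
$\Hom(\Lambda,\R)$, define the quadratic form
$\Sigma_d(\xi)\coloneqq\sum_{|\alpha|\leq d}\xi(v(\alpha))^2$. Its determinant is taken in a
basis of $\Hom(\Lambda,\Z)$.

\begin{lemma}\label{lem:llt}
Put $S_d\coloneqq\sum_{|\alpha|\leq d}\eps_\alpha v(\alpha)$. Then $S_d$ never vanishes unless
\begin{equation}\label{eq:parity}
 \sum_{|\alpha|\leq d}v(\alpha)\in2\Lambda.
\end{equation}
As $d\to\infty$ through the degrees satisfying \eqref{eq:parity}, we have
\[
 \Prob(S_d=0)\sim(2/\pi)^{r/2}(\det\Sigma_d)^{-1/2}\asymp d^{-kr/2-r'}.
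\]
\end{lemma}
\begin{proof}
The first assertion follows by reducing modulo $2\Lambda$. Under \eqref{eq:parity}, we have
$S_d/2\in\Lambda$, and so
\begin{equation}\label{eq:integral}
 \Prob(S_d=0)=\int_{\Hom(\Lambda,\R)/\Hom(\Lambda,\Z)}\
 \prod_{|\alpha|\leq d}\cos\bigl(\pi\xi(v(\alpha))\bigr)\,d\xi.
\end{equation}
By \eqref{eq:cos}, the integrand has absolute value at most $\exp(-W(\xi))$, where
$W(\xi)\coloneqq\sum_{|\alpha|\leq d}\|\xi(v(\alpha))\|^2$. We claim that
\begin{equation}\label{eq:W}
 W(\xi)\gg d^k\sum_\rho\Bigl(\|\xi(A_\rho)\|^2
 +\sum_i\min\bigl(1,d^2\|\xi(B_{\rho,i})\|^2\bigr)\Bigr).
\end{equation}

Put $H\coloneqq\lfloor d/(km)\rfloor$. Every $\gamma$ in the box $[0,H)^k$ satisfies
$|\rho+m\gamma|\leq d$. For each real $b$, there is an integer $1\leq h\leq H/2$ with
$\|hb\|\gg\min(1,H\|b\|)$. Indeed, take $h=\lfloor H/2\rfloor$ if $\|b\|\leq1/H$, and
$h=\lfloor1/(2\|b\|)\rfloor$ otherwise. Apply this to $b=\xi(B_{\rho,i})$. Whenever $\gamma$
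and $\gamma+h\ee_i$ both lie in the box, one of the two corresponding terms of $W$ is at
least $\|hb\|^2/4$. This accounts for the terms of \eqref{eq:W} involving $B_{\rho,i}$. For
the others, square the inequality
\[
 \|\xi(A_\rho)\|\leq\|\xi(v(\rho+m\gamma))\|+\sum_i\min(1,d\|\xi(B_{\rho,i})\|)
\]
and sum over the box. This proves \eqref{eq:W}.

Applying \eqref{eq:W} to $t\xi$ and letting $t\to0$ gives the lower bound in
\[
 \Sigma_d(\xi)\asymp d^k\sum_\rho\Bigl(\xi(A_\rho)^2+d^2\sum_i\xi(B_{\rho,i})^2\Bigr),
\]
and the upper bound is immediate. It follows that $\det\Sigma_d\asymp d^{kr+2r'}$, and that
$\xi(v(\alpha))^2\ll d^{-k}\Sigma_d(\xi)$ for $|\alpha|\leq d$.

Let $\mathcal U$ be the ellipsoid $\Sigma_d\leq d^{1/4}$. It has diameter $O(d^{-3/8})$, so
it embeds in the torus. On $\mathcal U$, we have $\sum_\alpha\xi(v(\alpha))^4\ll d^{-1/2}$,
and the integrand equals $(1+o(1))\exp(-\pi^2\Sigma_d(\xi)/2)$. The Gaussian integral shows
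that $\mathcal U$ contributes $(1+o(1))(2/\pi)^{r/2}(\det\Sigma_d)^{-1/2}$.

Finally, suppose that $W(\xi)\leq d^{1/4}$. By \eqref{eq:W}, we have
$\|\xi(A_\rho)\|\ll d^{-3/8}$ and $\|\xi(B_{\rho,i})\|\ll d^{-11/8}$. These vectors generate
$\Lambda$, so $\xi$ has a representative that is $O(d^{-3/8})$ on a fixed basis. For this
representative, the same two bounds hold with absolute values in place of $\|\cdot\|$. Hence
$|\xi(v(\alpha))|<1/2$ for all $|\alpha|\leq d$, and $\Sigma_d(\xi)=W(\xi)\leq d^{1/4}$. The
complement of $\mathcal U$ therefore contributes at most $\exp(-d^{1/4})$ to
\eqref{eq:integral}, which is negligible.
\end{proof}

\subsection{The probability at one point and at two points}
Write $\mathcal S_P$ for the event that $X_f$ is singular at $P$.

\begin{proposition}\label{prop:local}
Fix a torsion point $P$ of weight $K\geq1$, and let $d$ be large.
\begin{enumerate}
\item[(a)] If $P$ is admissible, then $\Prob(\mathcal S_P)\asymp d^{-K(n+3)/2}$. Otherwise
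$\Prob(\mathcal S_P)=0$.
\item[(b)] If $P'$ is a fixed torsion point of weight $K$ that is not conjugate to $P$, then
$\Prob(\mathcal S_P\cap\mathcal S_{P'})=o(d^{-K(n+3)/2})$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $P=[1:\zeta_1:\cdots:\zeta_k:0:\cdots:0]$ and $e\coloneqq[\Q(P):\Q]$, so that $K=ke$.
Choose $m$ with all $\zeta_i^m=1$. With $\alpha$ ranging over $\Z_{\geq0}^k$ and the signs
relabeled, $\mathcal S_P$ is the system
\begin{equation}\label{eq:system}
 \sum_{|\alpha|\leq d}\eps_\alpha\zeta^\alpha(1,\alpha_1,\ldots,\alpha_k)=0,\qquad
 \sum_{|\alpha|\leq d-1}\eps_{\alpha,j}\zeta^\alpha=0\quad(k<j\leq n).
\end{equation}
These $n-k+1$ equations involve disjoint sets of signs, and Lemma~\ref{lem:llt} applies to
each. The $\zeta^\rho$ span $\Q(P)$. For the first equation, $B_{\rho,i}$ is $m\zeta^\rho$
times the unit vector in the position of $\alpha_i$, so $r=(k+1)e$ and $r'=ke$. For the
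others, $r=e$ and $r'=0$.

When $d$ is large, the vectors that occur in an equation generate its lattice $\Lambda$.
Condition \eqref{eq:parity} then says exactly that the equation has a solution in odd
integers. So $P$ is admissible if and only if \eqref{eq:parity} holds for all the equations.
In that case, the exponents add up to
\[
 \frac{k(k+1)e}2+ke+(n-k)\frac{ke}2=\frac{K(n+3)}2.
\]
This proves (a).

For (b), first suppose that some coordinate $x_j$ vanishes at one point, say $P$, and not at
the other. The event $\mathcal S_P$ involves only monomials of degree at most $1$ in $x_j$.
At least $d-1$ other monomials are nonzero at $P'$. By Lemma~\ref{lem:holder}, the
conditional probability that $f(P')=0$ is $O(d^{-1/2})$.

Otherwise the two points have the same nonzero coordinate positions, and hence the same $k$
and $e$. Choose $m$ to work for both. As the points are not conjugate, the Chinese remainder
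theorem shows that the pairs $(\zeta^\rho,\zeta'^{\rho})$ span $\Q(P)\times\Q(P')$. Apply
Lemma~\ref{lem:llt} to the first equation of \eqref{eq:system} at both points jointly. Both
$r$ and $r'$ double. Keeping the other equations at $P$, we gain a factor $d^{-K(k+3)/2}$
over the bound in (a).
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We first combine the estimates for fixed $n$. We then identify the admissible points of least
weight and add the estimate for large $n$.

\subsection{The order of magnitude}

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
Add the bounds in Propositions~\ref{prop:number} and~\ref{prop:nontorsion}, and note that
$L\geq d^\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Use Proposition~\ref{prop:number}, Theorem~\ref{thm:torsion}, and Lemma~\ref{lem:tail} with
$e_0\coloneqq2(K+1)(n+3)$. Outside an event of probability $O(d^{-(K+1)(n+3)/2})$, every
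singular point belongs to the finite set of torsion points of degree less than $e_0$. This
set contains all torsion points of weight $K$.

Suppose that $\kappa(n,d)\geq K$. Points of weight less than $K$ are never singular. By
Proposition~\ref{prop:local}(a), the points of our finite set with weight greater than $K$
contribute $O(d^{-(K+1)(n+3)/2})$. Conjugate points define the same event. The Bonferroni
inequalities and Proposition~\ref{prop:local}(b) now give
\begin{equation}\label{eq:sum}
 \sigma(n,d)=\sum_P\Prob(\mathcal S_P)+o(d^{-K(n+3)/2}),
\end{equation}
where $P$ runs over the conjugacy classes of admissible torsion points of weight $K$. Both
assertions follow from Proposition~\ref{prop:local}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
For $n\geq n_0$ and $d\geq d_0$, this is Proposition~\ref{prop:many}. For $n<n_0$,
Theorem~\ref{thm:order} with $K=1$ gives $\sigma(n,d)\ll d^{-2}$, while
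$\lambda\leq n_0\log2d$. For $d<d_0$, we have $\lambda\leq d_0$. Both cases are covered by
adjusting $c$ and $C$.
\end{proof}

\subsection{The sharp bound}
For $n\geq2$, a parity obstruction rules out the points of width $2$. This is why the
exponent is $n+3$ rather than $(n+3)/2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $n\geq2$. Suppose that a form with odd coefficients is singular at
$[1:\zeta:0:\cdots:0]$, where $\zeta$ is a root of unity. Reduce its value and its
$x_2$-derivative at a prime above $2$. This gives
\[
 1+\zeta+\cdots+\zeta^d\equiv1+\zeta+\cdots+\zeta^{d-1}\equiv0,
\]
so $\zeta^d\equiv0$, which is impossible. Thus admissible points have width at least $3$,
and $\kappa(n,d)\geq2$. Theorem~\ref{thm:order} gives $\sigma(n,d)\ll_nd^{-(n+3)}$.

To prove (a), fix $k$. By Theorem~\ref{thm:many} and \eqref{eq:lambda}, there is an $n_1(k)$
such that $\sigma(n,d)\ll_kd^{-(k+3)}$ for all $n\geq n_1(k)$. The bound just proved covers
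the finitely many dimensions $k\leq n<n_1(k)$.

For (b), the only candidates of weight $2$ are the $4\binom{n+1}3$ points with three
coordinates equal to $\pm1$ and the rest zero. Permuting the variables and changing their
signs preserves the law of $f$, so it suffices to consider $P=[1:1:1:0:\cdots:0]$. The
lattices in \eqref{eq:system} are $\Z^3$ and $\Z$. Condition \eqref{eq:parity} for the first
equation says that $\binom{d+2}2$ and $\binom{d+2}3$ are even, that is,
$d\equiv2,3\pmod4$. When $n\geq3$, the other equations require $\binom{d+1}2$ to be even,
that is, $d\equiv0,3\pmod4$. So $\kappa(n,d)=2$ for large $d$ in the stated classes. For all
other $d$, we have $\kappa(n,d)\geq3$, and Theorem~\ref{thm:order} applies.

For the first equation, Riemann sums over a triangle give
\[
 \det\Sigma_d\sim d^{10}\det\begin{pmatrix}1/2&1/6&1/6\\1/6&1/12&1/24\\1/6&1/24&1/12\end{pmatrix}
 =\frac{d^{10}}{3456}.
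\]
For each of the other $n-2$ equations, the determinant is $\binom{d+1}2\sim d^2/2$. In the
stated classes, Lemma~\ref{lem:llt} therefore yields
\[
 \Prob(\mathcal S_P)\sim\frac{96\sqrt3}{\pi^{3/2}d^5}\left(\frac2{\sqrt\pi\,d}\right)^{n-2}.
\]
Multiplying by $4\binom{n+1}3$ and using \eqref{eq:sum} proves (b).
\end{proof}

\subsection{Plane curves}
Every ternary form with odd coefficients is congruent modulo $2$ to the sum $h_d$ of all
monomials of degree $d$. We compute $\kappa(2,d)$ from the singularities of $h_d$ in
characteristic $2$.

\begin{proof}[Proof of Corollary~\ref{cor:plane}]
By Theorem~\ref{thm:order}, it suffices to show that $\kappa(2,d)=2(\ell-1)$ for large $d$.
Put $b\coloneqq\lfloor d/2\rfloor+1$. The integer $b$ is even exactly when
$d\equiv2,3\pmod4$, so the case $\ell=2$ was settled above. Assume that $\ell$ is odd.

In characteristic $2$, the bialternant formula for $h_d$ reads
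\[
 F\coloneqq(x+y)(y+z)(z+x)h_d=x^{d+2}(y+z)+y^{d+2}(z+x)+z^{d+2}(x+y).
\]
If $d$ is even, then $\del_xF=y^{2b}+z^{2b}$ and $F=x\del_xF+y\del_yF+z\del_zF$. If $d$ is
odd, then
\[
 \del_xF=y(x^{2b}+y^{2b})+z(x^{2b}+z^{2b}),\qquad F+x\del_xF=yz(y^{2b}+z^{2b}).
\]
These identities also hold with the variables permuted. At a point with unit coordinates in
any ring of characteristic $2$, it follows that $F$ and its derivatives vanish if and only if
$x^{2b}=y^{2b}=z^{2b}$.

Let $P=[1:\zeta_1:\zeta_2]$ be admissible, and let $m$ be the order of the group generated
by $\zeta_1$ and $\zeta_2$. The reduction of $P$ at a prime above $2$ is singular on $h_d$,
and hence on $F$. So the odd part of $m$ divides $b$. This odd part is not $1$, since
$h_d(1,1,1)=\binom{d+2}2$ is odd. Thus $m$ has a prime factor at least $\ell$, and $P$ has
weight $2\varphi(m)\geq2(\ell-1)$.

Conversely, take $P\coloneqq[1:\zeta:\zeta^2]$, where $\zeta$ has order $\ell$. Then $F$ and
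its derivatives vanish at $P$ in $\Z[\zeta]/(2)$. The factor $(x+y)(y+z)(z+x)$ is a unit
there, so $h_d$ and its derivatives vanish as well. The sum in \eqref{eq:parity} therefore
lies in $\Lambda\cap2\Z[\zeta]^3$. The lattice $\Lambda$ contains $\ell\Z[\zeta]^3$, so it has
odd index in $\Z[\zeta]^3$, and this intersection is $2\Lambda$. Hence $P$ is admissible for
large $d$, and its weight is $2(\ell-1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BSZ}
C.~Bachoc, O.~Serra, and G.~Z\'emor,
\emph{Revisiting Kneser's theorem for field extensions},
Combinatorica \textbf{38} (2018), 759--777. arXiv:1510.01354.

\bibitem{BKK}
L.~Bary-Soroker, D.~Koukoulopoulos, and G.~Kozma,
\emph{Irreducibility of random polynomials: general measures},
Inventiones Mathematicae \textbf{233} (2023), 1041--1120. arXiv:2007.14567.

\bibitem{BV}
E.~Breuillard and P.~P.~Varj\'u,
\emph{Irreducibility of random polynomials of large degree},
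Acta Mathematica \textbf{223} (2019), 195--249.

\bibitem{BS}
T.~Browning and W.~Sawin,
\emph{Random Diophantine equations of large degree},
preprint (2025), arXiv:2510.26191.

\bibitem{Dob}
E.~Dobrowolski,
\emph{On a question of Lehmer and the number of irreducible factors of a polynomial},
Acta Arithmetica \textbf{34} (1979), 391--401.

\bibitem{EL}
S.~Eliahou and C.~Lecouvey,
\emph{On linear versions of some addition theorems},
Linear and Multilinear Algebra \textbf{57} (2009), 759--775. arXiv:0802.3523.

\bibitem{FS}
O.~N.~Feldheim and A.~Sen,
\emph{Double roots of random polynomials with integer coefficients},
Electronic Journal of Probability \textbf{22} (2017). arXiv:1603.03811.

\bibitem{HPX}
J.~He, H.~T.~Pham, and M.~W.~Xu,
\emph{Universality for low-degree factors of random polynomials over finite fields},
International Mathematics Research Notices \textbf{2023}, no.~17, 14752--14794.
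arXiv:2201.06156.

\bibitem{HLX}
X.-D.~Hou, K.~H.~Leung, and Q.~Xiang,
\emph{A generalization of an addition theorem of Kneser},
Journal of Number Theory \textbf{97} (2002), 1--9.

\bibitem{Kog}
C.~Kogler,
\emph{The Odlyzko--Poonen conjecture on irreducibility of random polynomials},
preprint (2026), arXiv:2609.26771.

\bibitem{Kon}
S.~V.~Konyagin,
\emph{Estimates for Gaussian sums and Waring's problem modulo a prime},
Trudy Matematicheskogo Instituta imeni V.~A.~Steklova \textbf{198} (1992), 111--124.

\bibitem{KZ}
G.~Kozma and O.~Zeitouni,
\emph{On common roots of random Bernoulli polynomials},
International Mathematics Research Notices \textbf{2013}, no.~18, 4334--4347.
arXiv:1109.2316.

\bibitem{OS}
K.~Ono and A.~A.~Swaminathan,
\emph{On a conjecture of Browning and Sawin on random hypersurfaces with sign coefficients},
preprint (2026), arXiv:2609.18879.

\bibitem{PSZ}
R.~Peled, A.~Sen, and O.~Zeitouni,
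\emph{Double roots of random Littlewood polynomials},
Israel Journal of Mathematics \textbf{213} (2016), 55--77. arXiv:1409.2034.

\bibitem{Poo}
B.~Poonen,
\emph{Bertini theorems over finite fields},
Annals of Mathematics (2) \textbf{160} (2004), 1099--1127.

\end{thebibliography}
\end{document}
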